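\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rank}{Rank}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title{Explicit points on $y^2+xy-t^dy=x^3$ and the graph of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be a power of a prime $p\geq 5$ and put $d=q+1$. Davis and Occhipinti used lines on a Fermat surface to construct points on the elliptic curve $y^2+xy-t^dy=x^3$ over $\FF_{q^2}(t)$, and proved that these points generate a subgroup of finite index when $q\not\equiv 11\bmod 12$. We give a short proof of their result. On the square of a suitable curve, each of their points pulls back to the graph of Frobenius together with its transpose. Two fixed point counts then reduce the problem to a statement about character sums, which we prove by elementary means. Neither the N\'eron-Severi group of the Fermat surface nor the Weil bound is used. With a larger family of points, the proof works for every $q$.
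\end{abstract}

\maketitle

\section{Introduction}

Fix a power $q$ of a prime $p\geq 5$, and put $d=q+1$. The characters of $\FF_{q^2}^*$ of order dividing $d$ are those which are trivial on $\FF_q^*$. For such a character $\chi$, extended by zero to $\FF_{q^2}$, and for $c\in\FF_q\setminus\{0,1\}$, put
\[
S_c(\chi):=\sum_{x\in\FF_{q^2}}\chi\bigl(x(x-1)(x-c)\bigr).
\]
Davis and Occhipinti \cite{DO16} found that the condition $S_c(\chi)\neq 2q$ controls the independence of certain points on the elliptic curve
\[
E_d:\quad y^2+xy-t^dy=x^3
\]
over $K:=\FF_{q^2}(t)$. The purpose of this note is to give a simpler proof of their two main theorems. We begin by recalling their points, which come from a family of lines studied in \cite[\S5.2]{SSV10}.

\begin{defn}\label{line def}
Suppose $a\in\FF_q$ and $b\in\FF_{q^2}\setminus\FF_q$ satisfy $a^2+1=b^2$. The line $L_{a,b}$ on the affine Fermat surface $x_0^d+x_1^d+x_2^d+1=0$ is given by
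\[
(x_0,x_1,x_2)=\Bigl(s,\ \frac{1-bs}{a},\ \frac{b-s}{a}\Bigr).
\]
The equation $t=x_0x_1x_2$ makes $\FF_{q^2}(s)$ a separable cubic extension of $K$, and $(-x_0^dx_2^d,\,-x_0^{2d}x_2^d)$ is a point of $E_d$ over this extension. Its trace, the sum of its three conjugates, is written $\phi_*(L_{a,b})\in E_d(K)$.
\end{defn}

The group $\mu_d\subseteq\FF_{q^2}^*$ acts on $E_d(K)$ through the substitutions $t\mapsto\zeta t$. We say that a set of points \emph{rationally generates} $E_d(K)$ if it generates a subgroup of finite index. The following are Theorems~1.11 and~1.12 of \cite{DO16}.

\begin{thm}\label{main 1}
Let $q\equiv 7\bmod 12$, let $b\in\FF_{q^2}^*$ have order $12$, and put $a=b^2$. Then the $\mu_d$-orbit of $\phi_*(L_{a,b})$ rationally generates $E_d(K)$.
\end{thm}

\begin{thm}\label{main 2}
Let $q\equiv 1\bmod 4$, and let $n$ be the number of positive divisors of $d$. There is a set of at most $n-1$ lines $L_{a,b}$ such that the $\mu_d$-orbits of the points $\phi_*(L_{a,b})$ rationally generate $E_d(K)$.
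\end{thm}

The proof in \cite{DO16} compares the elliptic surface with a quotient of a blow-up of the Fermat surface. It uses the character decomposition of the N\'eron-Severi group of the Fermat surface, and it lists the intersections of $L_{a,b}$ with its $d^3$ translates. For Theorem~\ref{main 2} it also needs the Weil bound, the values of some Jacobi sums, and a count of the possible $b^2$ and of their orbits under a group of order six.

We make two changes. First, we replace the Fermat surface by $C\times C$, where $C$ is a curve $z^d=f(u)$ with $f$ cubic. The point $\phi_*(L_{a,b})$ becomes the graph of Frobenius together with its transpose, and these two curves contribute the two terms of $S_c(\chi)-2q$. We only pull divisors back between affine surfaces, so nothing has to be blown up. Second, we replace the character sum estimates by the case of equality in the Cauchy-Schwarz inequality (Lemma~\ref{halves}). Beyond textbook material, the one result we quote is the general upper bound for the rank in terms of the conductor.

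Several ideas below are borrowed. From \cite{DO16} we keep the plan of testing one character at a time by an intersection number, the quantity $S_c(\chi)-2q$ (their Theorem~5.3), the congruence modulo $3$ behind Theorem~\ref{main 1} (their Proposition~6.1), the symmetry $c\mapsto c^{-1}$, and the use of Galois conjugation to get the bound $n-1$. The study of Mordell-Weil groups through products of curves goes back to Shioda \cite{Shi91}, Berger \cite{Ber08} and Ulmer \cite{Ulm13}, and Ulmer obtains explicit points on a different elliptic curve from graphs of Frobenius. The intersection numbers we need are of the kind used in Weil's proof of the Riemann hypothesis for curves; see \cite[Exercises~V.1.6 and~V.1.10]{Har77}. Griffon \cite{Gri18} has since computed the $L$-function of $E_d$, but we know of no other proof of Theorems~\ref{main 1} and~\ref{main 2}.

\subsection*{Notation and conventions}
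All geometry takes place over an algebraic closure $k$ of $\FF_{q^2}$. The letter $\chi$ always denotes a complex character of $\FF_{q^2}^*$ of order dividing $d$, and $c$ an element of $\FF_q\setminus\{0,1\}$. Statements in \cite{DO16} are numbered as in the arXiv version.

\section{Relation to a product of curves}\label{product section}

Fix $c$, and put
\[
f(u)=\frac{u(u-1)(u-c)}{c(c-1)},\quad
X_0=-\frac{uv}{c},\quad
X_1=\frac{(u-1)(v-1)}{c-1},\quad
X_2=-\frac{(u-c)(v-c)}{c(c-1)}.
\]
Then $X_0+X_1+X_2+1=0$ and $X_0X_1X_2=f(u)f(v)$. Hence the pair $(x,y)=Q(u,v):=(-X_0X_2,\,-X_0^2X_2)$ satisfies
\begin{equation}\label{identity}
y^2+xy-f(u)f(v)\,y-x^3=X_0^3X_2^2\,(X_0+1+X_1+X_2)=0.
\end{equation}

\begin{defn}
View $\FF_{q^2}(u)$ as a cubic extension of $K$ by $t=f(u)$. Since $f(u)f(u^q)=t^d$, the pair $Q(u,u^q)$ is a point of $E_d$ over $\FF_{q^2}(u)$. Let $P_c\in E_d(K)$ be its trace.
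\end{defn}

\begin{lem}\label{same points}
For $a,b$ as in Definition~\ref{line def}, we have $\phi_*(L_{a,b})=P_{b^2}$.
\end{lem}

\begin{proof}
Put $c=b^2$ and $u=bs$, so that $(x_0,x_1,x_2)=\bigl(u/b,\,(1-u)/a,\,(c-u)/(ab)\bigr)$. We have $b^d=-c$ and $a^d=a^2=c-1$. Therefore $x_0x_1x_2=f(u)$ and $x_i^d=X_i(u,u^q)$ for each $i$.
\end{proof}

Let $Y$ be the affine surface $y^2+xy-t^dy=x^3$, $t\neq0$. It is smooth: the partial derivative in $t$ vanishes only where $x=y=0$, and there the one in $y$ does not. The fibers of $t$ on $Y$ are Weierstrass cubics, so they are prime divisors, and they are principal. Restriction to the generic fiber thus gives
\begin{equation}\label{pic}
\Pic Y\cong\Pic\bigl((E_d)_{k(t)}\setminus\{O\}\bigr)\cong E_d(k(t)),
\end{equation}
where the second map adds up the geometric points of a divisor. The action of $\zeta\in\mu_d$ on the right corresponds to pullback by $(x,y,t)\mapsto(x,y,\zeta t)$ on the left.

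Let $U$ be the affine curve $z^d=f(u)$, $z\neq0$, and let $C$ be its smooth projective model. Let $F\colon C\to C$ be the Frobenius morphism $(u,z)\mapsto(u^q,z^q)$. In $C\times C$ we have its graph $\Gamma=\{(\xi,F\xi)\}$ and the transpose $\Gamma'=\{(F\xi,\xi)\}$. By (\ref{identity}) there is a morphism
\[
\pi\colon U\times U\to Y,\qquad \bigl((u,z),(v,w)\bigr)\mapsto\bigl(Q(u,v),\,zw\bigr).
\]

\begin{lem}\label{pullback}
Regard $P_c$ as an element of $\Pic Y$. Then $\pi^*P_c=e(\Gamma+\Gamma')$ in $\Pic(U\times U)$ for some integer $e\geq1$.
\end{lem}

\begin{proof}
The $X_i$ are units on $U\times U$, and $X_0=y/x$, $X_2=-x^2/y$. Moreover $(X_0,X_2)$ is an invertible affine-linear function of $(u+v,uv)$. So $u+v$ and $uv$ are rational functions of $x$ and $y$, and two points have the same image under $\pi$ exactly when they have the same $u+v$, $uv$ and $zw$.

On $\Gamma$ we have $v=u^q$ and $zw=z^{q+1}=f(u)$. The image $D$ of $\Gamma\cap(U\times U)$ is therefore parametrized by $u\mapsto(Q(u,u^q),f(u))$, where $f(u)\neq0$. It is closed in $Y$ because $u\mapsto f(u)$ is finite. Its function field contains the polynomials $u+u^q$ and $u^{q+1}$, whose degrees are coprime, so it is all of $k(u)$. Hence $D$ corresponds to $P_c$ under (\ref{pic}).

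After possibly exchanging the two factors, a point of $\pi^{-1}(D)$ satisfies $v=u^q$ and $zw=f(u)=z^{q+1}$, so it lies on $\Gamma$. Since $\pi$ is invariant under the exchange, the components of $\pi^*D$ are $\Gamma$ and $\Gamma'$, and they have the same multiplicity.
\end{proof}

\section{Intersections of graphs on $C\times C$}

The group $\mu_d$ acts on $C$ by $(u,z)\mapsto(u,\zeta z)$. Let $\Gamma_\zeta$ be the graph of $\zeta\circ F$, so that $\Gamma_1=\Gamma$. The map $x\mapsto x^{q-1}$ identifies $\FF_{q^2}^*/\FF_q^*$ with $\mu_d$, so each $\chi$ can be written as $\chi(x)=\lambda(x^{q-1})$ for a unique character $\lambda$ of $\mu_d$. Define
\[
\Lambda\colon\Pic(C\times C)\to\CC,\qquad
\Lambda(Z)=\frac1d\sum_{\zeta\in\mu_d}\lambda(\zeta)^{-1}\,(Z\cdot\Gamma_\zeta).
\]

\begin{prop}\label{intersections}
Suppose $\chi^3\neq1$. Then $\Lambda$ factors through $\Pic(U\times U)$, and
\[
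\Lambda(\Gamma)=-2q,\qquad \Lambda(\Gamma')=S_c(\chi).
\]
\end{prop}

\begin{proof}
The complement of $U\times U$ is a union of fibers of the two projections. The intersection number of such a fiber with $\Gamma_\zeta$ is $1$ or $q$, independently of $\zeta$. As $\lambda\neq1$, the map $\Lambda$ kills these fibers. This proves the first claim.

The set $B=C\setminus U$ has one point over each of $u=0,1,c$ and $\gcd(3,d)$ points over $u=\infty$. Thus the cubes in $\mu_d$ act trivially on $B$, while $\lambda$ is non-trivial on the cubes. In computing $\Lambda$ we may therefore discard any term which depends only on how $\zeta$ acts on $B$.

Let $\Delta_\zeta$ be the graph of $\zeta$. Then $\Gamma_\zeta=(F\times1)^*\Delta_\zeta$, and $F\times 1$ has degree $q$, so $\Gamma\cdot\Gamma_\zeta=q\,(\Delta_1\cdot\Delta_\zeta)$. If $\zeta\neq1$, its fixed points lie in $B$, and they are simple because $p\nmid d$. So $\Delta_1\cdot\Delta_\zeta=\#B^\zeta$. If $\zeta=1$, adjunction and the Riemann-Hurwitz formula for the tame cover $u$ give
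\[
\Delta_1\cdot\Delta_1=2-2g(C)=2d-(4d-\#B)=\#B-2d.
\]
Discarding $\#B^\zeta$ for every $\zeta$ leaves $\Lambda(\Gamma)=-2q$.

Since $F$ has zero differential, $\Gamma'$ and $\Gamma_\zeta$ are tangent to different factors and so meet transversally. They meet at the points $(F\xi,\xi)$ with $\xi=\zeta F^2\xi$, and we may discard those with $\xi\in B$. For $\xi=(u,z)\in U$ the condition reads
\[
u\in\FF_{q^2},\qquad \zeta^{-1}=z^{q^2-1}=f(u)^{q-1}.
\]
Each $u\in\FF_{q^2}$ with $f(u)\neq0$ thus gives $d$ intersection points, all for the same $\zeta$, and this $\zeta$ has $\lambda(\zeta)^{-1}=\chi(f(u))$. Hence $\Lambda(\Gamma')=\sum_u\chi(f(u))=S_c(\chi)$.
\end{proof}

\section{The $\mu_d$-module $E_d(K)$}

Exactly $d-\gcd(3,d)$ of the characters $\chi$ satisfy $\chi^3\neq1$. We first check that the rank of $E_d(K)$ is at most this number.

\begin{lem}\label{upper bound}
We have $\Rank E_d(K)\leq d-\gcd(3,d)$.
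\end{lem}

\begin{proof}
If $E$ is a non-constant elliptic curve over $K$ with conductor $\mathfrak n$, then $E(K)$ is finitely generated of rank at most $\deg\mathfrak n-4$; see \cite[Lecture~1]{Ulm11}, in particular Theorems~9.3 and~12.1. For $E_d$, the discriminant $-t^{3d}(1+27t^d)$ is prime to $c_4=1+24t^d$. The bad reduction at finite places is therefore multiplicative, and contributes $d+1$ to $\deg\mathfrak n$. The place $\infty$ contributes at most $2$ because $p\geq5$. It contributes $0$ if $3\mid d$, since $E_d$ then has the model $y^2+t^{-d/3}xy-y=x^3$. (This computation also appears in \cite[\S1.1]{Gri18}.)
\end{proof}

\begin{prop}\label{criterion}
Let $\Sigma\subseteq\FF_q\setminus\{0,1\}$. Suppose that for each $\chi$ with $\chi^3\neq1$ there is $c\in\Sigma$ with $S_c(\chi)\neq2q$. Then the $\mu_d$-orbits of the points $P_c$, $c\in\Sigma$, rationally generate $E_d(K)$, and $\Rank E_d(K)=d-\gcd(3,d)$.
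\end{prop}

\begin{proof}
Let $M$ be the group generated by these orbits. Given $\chi$ with $\chi^3\neq1$, choose $c$ as in the hypothesis, and form $\pi$, $\lambda$ and $\Lambda$ for this pair. By (\ref{pic}) and Proposition~\ref{intersections} we have a homomorphism $\ell=\Lambda\circ\pi^*\colon M\to\CC$. It is non-zero, because Lemma~\ref{pullback} gives
\[
\ell(P_c)=e\,\bigl(S_c(\chi)-2q\bigr).
\]
For $\eta\in\mu_d$, the automorphism $1\times\eta$ of $C\times C$ lies over $t\mapsto\eta t$ and carries $\Gamma_\zeta$ to $\Gamma_{\eta\zeta}$. Hence $\ell(\eta R)=\lambda(\eta)\ell(R)$ for all $R\in M$.

So $\Hom(M,\CC)$ contains eigenvectors for $d-\gcd(3,d)$ distinct characters of $\mu_d$. It follows that $\Rank M\geq d-\gcd(3,d)$, and Lemma~\ref{upper bound} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main 1}}\label{first proof section}

The element $c=b^2$ satisfies $c^2-c+1=0$. Put $r=(1+c)/3\in\FF_q$. Then $3r^2=c$, so $r\neq0$ and $x(x-1)(x-c)=(x-r)^3+r^3$. Cubing is three-to-one on $\FF_{q^2}^*$, so for every $\chi$ we have, in the ring of algebraic integers,
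\[
S_c(\chi)=\sum_{x\in\FF_{q^2}}\chi(x^3+r^3)\equiv\chi(r^3)=1\pmod 3.
\]
Since $2q\equiv2\bmod3$, this shows that $S_c(\chi)\neq2q$. The theorem follows from Lemma~\ref{same points} and Proposition~\ref{criterion} with $\Sigma=\{c\}$. \qed

\section{A property of the character sum}

Put $\Omega=\FF_{q^2}\setminus\FF_q$. For distinct $i,j\in\FF_q^*$, the substitution $x\mapsto ix$ gives
\begin{equation}\label{triple}
\sum_{x\in\Omega}\chi(x)\chi(x-i)\chi(x-j)=S_{j/i}(\chi)-(q-3),
\end{equation}
where $q-3$ is the contribution of $\FF_q$ to $S_{j/i}(\chi)$. The left side is symmetric in $i$ and $j$, so $S_{1/c}(\chi)=S_c(\chi)$ for all $c$.

\begin{lem}\label{halves}
Let $\chi\neq1$, and partition $\FF_q^*$ into two sets $I,J$ of size $m=(q-1)/2$. Suppose that $S_{j/i}(\chi)=2q$ for all $i\in I$ and $j\in J$. Then $\chi$ has order $2$, and $\sum_{i\in I}\chi(x-i)=-1$ for every $x\in\Omega$ with $\chi(x)=1$. Moreover $q\equiv3\bmod4$.
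\end{lem}

\begin{proof}
We use the standard Hermitian product on functions $\Omega\to\CC$. For $i\in\FF_q$, the function $\chi(x-i)$ has squared norm $q(q-1)$. If $i\neq i'$, then $x\mapsto(x-i)/(x-i')$ permutes $\Omega$, so the product of $\chi(x-i)$ with $\chi(x-i')$ is $\sum_{x\in\Omega}\chi(x)=-(q-1)$. The functions
\[
G(x)=\sum_{i\in I}\chi(x-i),\qquad H(x)=\sum_{j\in J}\chi(x-j)
\]
therefore satisfy
\[
\|G\|^2=\|H\|^2=mq(q-1)-m(m-1)(q-1)=m^2(q+3).
\]
By (\ref{triple}) and the hypothesis, $\langle\chi G,\overline H\rangle=m^2(q+3)$ as well. Hence $\|\chi G-\overline H\|^2=0$. This gives $\chi G=\overline H$ and, after conjugating, $\chi H=\overline G$.

For $x\in\Omega$, the elements $1$ and $x-i$ with $i\in\FF_q$ represent the cosets of $\FF_q^*$ in $\FF_{q^2}^*$. Thus $1+\chi+G+H=0$ on $\Omega$. Adding our two equations now yields $\chi(1+\chi)=1+\overline\chi$, that is, $(\chi^2-1)(\chi+1)=0$. So $\chi$ takes only the values $\pm1$, and has order $2$.

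If $x\in\Omega$ and $\chi(x)=1$, then $G(x)=H(x)$ and $G(x)+H(x)=-2$, so $G(x)=-1$. Such an $x$ exists, because $\ker\chi$ has index $2$ and $\FF_q^*$ has index $d>2$. Since $G(x)$ is a sum of $m$ signs, $m$ is odd.
\end{proof}

\section{Proof of Theorem~\ref{main 2}}

Let $\chi\neq1$. Apply Lemma~\ref{halves} with $I$ the squares and $J$ the non-squares in $\FF_q^*$. Since $q\equiv1\bmod4$, there must be a non-square $c$ with $S_c(\chi)\neq2q$. The ratio $(c^{-1}-1)/(c-1)=-c^{-1}$ is a non-square, so after replacing $c$ by $c^{-1}$ if necessary we have $c-1=a^2$ with $a\in\FF_q$. Also $c=b^2$ with $b\in\FF_{q^2}\setminus\FF_q$. Then $P_c=\phi_*(L_{a,b})$ by Lemma~\ref{same points}.

If $\chi'$ has the same order as $\chi$, then $S_c(\chi')$ is a Galois conjugate of $S_c(\chi)$, so it also differs from $2q$. Choosing one line for each of the $n-1$ possible orders greater than $1$, we obtain a set $\Sigma$ to which Proposition~\ref{criterion} applies. \qed

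\section{Further directions}

According to \cite[Example~1.13]{DO16}, the lines $L_{a,b}$ do not give enough points when $q=11$ or $71$. The point $P_c$, however, is defined whether or not $c$ comes from a pair $(a,b)$. Allowing every $c$ removes the congruence condition, and also recovers the rank formula of \cite{DO16}.

\begin{prop}
For every $q$, the $\mu_d$-orbits of the points $P_c$, $c\in\FF_q\setminus\{0,1\}$, rationally generate $E_d(K)$. The rank is $q$ if $3\nmid d$ and $q-2$ if $3\mid d$.
\end{prop}

\begin{proof}
Suppose that $\chi\neq1$ and that $S_c(\chi)=2q$ for all $c$. Then Lemma~\ref{halves} applies to every $I$ of size $m$. So $\chi$ has order $2$, and for a fixed $x\in\Omega\cap\ker\chi$, any $m$ of the $2m$ signs $\chi(x-i)$, $i\in\FF_q^*$, add up to $-1$. But some $m$ of these signs are equal, and $m\geq2$. This contradiction shows that Proposition~\ref{criterion} applies.
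\end{proof}

We close with two questions which our argument does not settle.
\begin{enumerate}
\item The computation in Section~\ref{first proof section} needs only $q\equiv1\bmod3$, so for all such $q$ the orbit of a single $P_c$ suffices. How many values of $c$ are needed when $q\equiv2\bmod3$?
\item For which $q\equiv11\bmod12$ do the original lines $L_{a,b}$ suffice?
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{Ber08}
L.~Berger, \emph{Towers of surfaces dominated by products of curves and elliptic curves of large rank over function fields}, J. Number Theory \textbf{128} (2008), 3013--3030.

\bibitem{DO16}
C.~Davis and T.~Occhipinti, \emph{Explicit points on $y^2+xy-t^dy=x^3$ and related character sums}, J. Number Theory \textbf{168} (2016), 13--38; arXiv:1409.7519.

\bibitem{Gri18}
R.~Griffon, \emph{Explicit $L$-functions and a Brauer-Siegel theorem for Hessian elliptic curves}, J. Th\'eor. Nombres Bordeaux \textbf{30} (2018); arXiv:1709.02761.

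\bibitem{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem{SSV10}
M.~Sch\"utt, T.~Shioda and R.~van Luijk, \emph{Lines on Fermat surfaces}, J. Number Theory \textbf{130} (2010), 1939--1963.

\bibitem{Shi91}
T.~Shioda, \emph{Mordell-Weil lattices and sphere packings}, Amer. J. Math. \textbf{113} (1991), 931--948.

\bibitem{Ulm11}
D.~Ulmer, \emph{Elliptic curves over function fields}, Arithmetic of $L$-functions, IAS/Park City Math. Ser., vol.~18, Amer. Math. Soc., 2011, 211--280; arXiv:1101.1939.

\bibitem{Ulm13}
D.~Ulmer, \emph{On Mordell-Weil groups of Jacobians over function fields}, J. Inst. Math. Jussieu \textbf{12} (2013), 1--29; arXiv:1002.3310.

\end{thebibliography}

\end{document}
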